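\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sC}{\mathsf C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The energy-transport limit of the semiconductor Boltzmann equation for arbitrary data}
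\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}
We derive the energy-transport model for semiconductors from the Boltzmann equation with elastic and electron-electron collisions, globally in time and for arbitrary data. The earlier derivation assumes that the solutions stay uniformly away from $0$ and $1$. We remove this hypothesis, so that vacuum and zero temperature are allowed. The collisions are treated as fast reversible reactions with a cosh-type gradient structure, and we prove compactness and a liminf-estimate for all curves of bounded dissipation. Convergence in the interior holds regardless of initial and boundary conditions. On the torus we include the self-consistent electric field, obtain global weak solutions of the degenerate limit system, and prove weak-strong uniqueness.

\section{Introduction}

The electrons in one band of a crystal are described by an occupation density $f(t,x,k)\in[0,1]$. The position $x$ lies in a domain $\Omega$ and the wave vector $k$ in the Brillouin zone $B$, a three-dimensional torus. Given the band energy $e(k)$, the velocity $v=\nabla e$ and the electric force $E(t,x)$, the evolution on the diffusive scale is
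\begin{equation}\label{eq:BE}
\partial_tf+\frac1\eps\big(v\cdot\nabla_xf+E\cdot\nabla_kf\big)=\frac1{\eps^2}\big(Q_1(f)+\kappa_\eps Q_2(f)\big)+Q_3(f).
\end{equation}
Here $Q_1$ models elastic scattering, $Q_2$ electron-electron collisions subject to the Pauli principle, and $Q_3$ slow inelastic scattering. We study the limit $\eps\to0$ when
\begin{equation}\label{eq:kappa}
0<\kappa_\eps\le1,\qquad\kappa_\eps\to\kappa\in[0,1],\qquad\kappa_\eps/\eps^2\to\infty .
\end{equation}
Then $Q_1$ and $Q_2$ are both fast, and together they conserve only charge and energy. One expects $f$ to approach a Fermi--Dirac distribution
\[
F_\lambda(k)=\frac1{1+\exp(-\lambda_0-\lambda_1e(k))},\qquad\lambda=\lambda(t,x)\in\R^2,
\]
whose charge and energy densities $u=(\rho,W)$ solve the \emph{energy-transport model}
\begin{gather}
\partial_t\rho+\dv J_0=0,\qquad\partial_tW+\dv J_1=E\cdot J_0+r(u),\label{eq:balance}\\
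J=(J_0,J_1)=-\LL(\lambda)X,\qquad X=(\nabla\lambda_0+\lambda_1E,\ \nabla\lambda_1).\label{eq:Onsager}
\end{gather}
This is a cross-diffusion system with temperature $-1/\lambda_1$, Onsager matrix $\LL$ and relaxation term $r$. It is one of the standard models of device simulation, see \cite{Jun}. It was derived formally in \cite{BDGe} for $\kappa=1$, and in \cite{BD} through an intermediate model, which corresponds to $\kappa=0$. Ben Abdallah, Desvillettes and G\'enieys proved the following conditional result. We paraphrase it for comparison and omit its assumptions on the band and the kernels, which differ in detail from ours.

\begin{thm}[\cite{BDG}]
Let $\kappa_\eps=1$ and let the field be prescribed. Suppose that the solutions $f^\eps$ satisfy
\begin{equation}\label{eq:nondeg}
\delta\le f^\eps\le1-\delta\qquad\text{for some $\delta>0$ independent of $\eps$.}
\end{equation}
Then a subsequence converges to a Fermi--Dirac distribution whose parameters solve the energy-transport model weakly.
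\end{thm}

Hypothesis \eqref{eq:nondeg} is used to bound the distance to equilibrium by the entropy production. It concerns the unknown solutions, and no maximum principle is available to verify it. It is false for data containing vacuum or zero temperature.

For collision operators with one conservation law there are unconditional results, such as \cite{GP} for Fermi--Dirac statistics and \cite{MT} for linear collisions with Poisson coupling. A classical gas conserving mass and energy is treated in \cite{EGLM} by an expansion around a smooth solution of the limit system. For the limit system itself, global weak solutions were constructed in \cite{DGJ} for uniformly positive definite $\LL$, and in \cite{ZJ} for special degenerate coefficients without a field. The matrix $\LL$ that comes from \eqref{eq:BE} belongs to neither class. To our knowledge, the removal of \eqref{eq:nondeg} has remained open.

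The purpose of this paper is to remove it. We follow the approach of Stephan \cite{Ste} to a linear reaction-diffusion system with a fast reaction; see \cite{MPS} for nonlinear reactions without diffusion. There the limit is taken in the dissipation functional of a cosh-type gradient structure. A bound on this functional gives compactness of the slow variable and forces the state onto the slow manifold. These two facts yield strong convergence without control of the fast fluxes, and the effective mobility results from a minimization. Here the wave vectors play the role of the species, the collisions are the reactions, $u$ is the slow variable, and $E$ is the tilt.

Our main result is Theorem \ref{thm:main}: \emph{every} sequence of weak solutions of \eqref{eq:BE} with convergent fields has a subsequence that converges strongly to a solution of \eqref{eq:balance}--\eqref{eq:Onsager}. It rests on Theorem \ref{thm:liminf}, a compactness result and liminf-estimate for the dissipation functional. Theorem \ref{thm:torus} adds the Poisson coupling, existence for the limit system, and weak-strong uniqueness.

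Two observations replace \eqref{eq:nondeg}. First, if an occupation density depends only on the energy and almost balances the electron-electron collisions, then it is almost \emph{monotone} in the energy (Proposition \ref{prop:rigid}). This gives compactness in $k$ up to the degenerate states. Second, the fluxes depend only on the part of $f$ that is odd in $k$, and the elastic collisions alone make this part $O(\eps)$. We can therefore linearize $Q_2$ between $f(k)$ and $f(-k)$ without knowing how fast $f$ approaches equilibrium.

Several further ideas are borrowed. A variational treatment of diffusive limits of linear Boltzmann equations is due to Basile, Benedetto and Bertini \cite{BBB}. The use of the div-curl lemma in such limits goes back to \cite{MM,LT}, and the splitting into even and odd parts is classical in linear transport theory. The uniqueness proof uses a relative entropy with a cut-off, in the spirit of \cite{Fis}.

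\section{Gradient structures}

\subsection{Cosh-type dissipation and the energy-dissipation principle}

We recall the structure used in \cite{Ste,MPS,PS}. For $m\ge0$ and $j,\xi\in\R$ let
\[
\sC^*(\xi)=4(\cosh(\xi/2)-1),\qquad\widetilde\sC(m,j)=\sup_{\xi\in\R}\{j\xi-m\,\sC^*(\xi)\}.
\]
Consider a process with forward rate $a$ and backward rate $b$, in which one forward step lowers the entropy by $\log(a/b)$. A net flux $j$ is assigned the cost $\widetilde\sC(\sqrt{ab},j)+2(\sqrt a-\sqrt b)^2$. The two terms are called the \emph{velocity part} and the \emph{slope part}. For $a,b>0$ the cost is at least $j\log(a/b)$, with equality exactly for $j=a-b$. In particular,
\begin{equation}\label{eq:Fenchel}
\widetilde\sC(\sqrt{ab},a-b)+2(\sqrt a-\sqrt b)^2=(a-b)\log(a/b).
\end{equation}
This holds for all $a,b\ge0$ if the right-hand side is read as $0$ when $a=b=0$, and as $\infty$ when exactly one rate vanishes.

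The energy-dissipation principle (EDP) singles out the solutions as those curves whose total cost equals their loss of entropy. EDP-convergence means that the total cost $\Gamma$-converges to a functional which is again the sum of a dissipation potential and its dual. We prove the compactness and the lower bound in this statement. The upper bound is not needed for the convergence of solutions, and we do not claim it.

\subsection{Two standard tools}

\begin{enumerate}
\item[(T1)] \emph{Transport equations} \cite{DL}. Let $V$ be a bounded divergence-free vector field of class $L^1_{t,\rm loc}W^{1,1}_{\rm loc}$. If $f$ and $G=\partial_tf+V\cdot\nabla f$ are bounded, then $(\partial_t+V\cdot\nabla)\eta(f)=\eta'(f)G$ for all $\eta\in C^1$. On a torus, for $V\in L^1(0,T;W^{1,1})$, the Cauchy problem has a unique bounded solution. It lies in $C([0,T];L^1)$ and is given by Duhamel's formula. The solution operators are isometries of every $L^p$, and they converge strongly on $L^1$ when fields of this class converge in $L^1$.
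\item[(T2)] \emph{Compensated compactness} (Murat and Tartar, see \cite{Eva}). If $U^\eps\rightharpoonup U$ and $V^\eps\rightharpoonup V$ in $L^2$, and if $\dv U^\eps$ and $\operatorname{curl}V^\eps$ are precompact in $H^{-1}_{\rm loc}$, then $U^\eps\cdot V^\eps\to U\cdot V$ in distributions. A bounded sequence in $W^{-1,\infty}$ is precompact in $H^{-1}_{\rm loc}$ if it is the sum of a precompact sequence in $H^{-1}$ and a bounded sequence in $L^1$.
\end{enumerate}

\section{Gradient structure of the Boltzmann equation}

\subsection{The band and the collisions}

Let $B$ be the quotient of $\R^3$ by a lattice, $I=(\min e,\max e)$ and $\psi=(\psi_0,\psi_1)=(1,e)$. For a smooth function $G$ of $n$ variables, $\delta(G)\dd z$ denotes the measure $|\nabla G|^{-1}\mathcal H^{n-1}$ on $\{G=0,\ \nabla G\ne0\}$. It transforms under changes of variables as the notation suggests.

An elastic collision is a pair $(k,k')\in Y_1=B^2$. An electron-electron collision is a quadruple $(k,k_*,k',k_*')\in Y_2=B^4$ with $k'=k+l$ and $k_*'=k_*-l$. These sums are taken in $B$, so umklapp processes are included. We write $\varphi_*=\varphi(k_*)$, $\varphi'=\varphi(k')$ and so on. The collision measures are
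\[
\omega_1=\tfrac12\Phi_1\,\delta(e'-e)\dd k\dd k',\qquad
\omega_2=\tfrac14\Phi_2\,\delta(e'+e_*'-e-e_*)\dd k\dd k_*\dd l .
\]
Inelastic scattering is described by a nonnegative measure $\omega_3$ on $B^2$. Throughout the paper we assume \eqref{eq:kappa} and the following.
\begin{enumerate}
\item[(A1)] The function $e\in C^\infty(B)$ is even and its critical points are nondegenerate. For each $\alpha\in I$ the vectors $v(k)$ with $e(k)=\alpha$ span $\R^3$.
\item[(A2)] The kernels $\Phi_1,\Phi_2$ are Borel functions bounded below by a positive constant. They are invariant under the exchange of primed and unprimed variables, under the exchange of the two particles, and under the simultaneous reflection $k\mapsto-k$ of all variables.
\item[(A3)] All one-particle marginals of $\omega_1,\omega_2,\omega_3$ are bounded by $C\dd k$.
\end{enumerate}

\begin{rem}
The tight-binding band $e(k)=-\sum_i\cos k_i$ satisfies (A1), since the span in question is nonzero and invariant under the cubic group. For bounded kernels, $\omega_1$ satisfies (A3) by Lemma \ref{lem:band}(i) below. For $\omega_2$, approximate $\delta$ by Gaussians and write these as Fourier integrals. Since $\cos y+\cos(z-y)=2\cos(z/2)\cos(y-z/2)$, stationary phase in $y$ bounds the marginal by
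\[
C\int_\R\Big(\int_0^{2\pi}(1+|\tau\cos(z/2)|)^{-1/2}\dd z\Big)^3\dd\tau\le C\int_\R(1+|\tau|)^{-3/2}\dd\tau<\infty.
\]
\end{rem}

On $Y=Y_1\sqcup Y_2$ we put $\omega^\eps=\omega_1+\kappa_\eps\omega_2$ and $\omega=\omega_1+\kappa\omega_2$. The discrete gradient $\Gamma$ and the rates $a=a(f)$, $b=b(f)$ are
\begin{align*}
\Gamma\varphi&=\varphi'-\varphi,&a&=f(1-f'),&b&=f'(1-f)&&\text{on }Y_1,\\
\Gamma\varphi&=\varphi'+\varphi_*'-\varphi-\varphi_*,&a&=ff_*(1-f')(1-f_*'),&b&=f'f_*'(1-f)(1-f_*)&&\text{on }Y_2.
\end{align*}
The collision operators are the usual ones, written in weak form:
\[
\int_BQ_i(f)\varphi\dd k=\int(a-b)\Gamma\varphi\dd\omega_i\quad(i=1,2),\qquad\int_BQ_3(f)\varphi\dd k=\int a\,\Gamma\varphi\dd\omega_3 .
\]
By (A3), each of them has the form $(1-f)G^+-fG^-$ with bounded $G^\pm\ge0$, and is Lipschitz in $L^1(B)$ on functions with values in $[0,1]$. Note that $\Gamma\psi=0$ a.e.\ for $\omega_1+\omega_2$.

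Let $N_\alpha=\delta(e-\alpha)\dd k$, so that $\dd k=\int_IN_\alpha\dd\alpha$. We set
\[
N(\alpha)=N_\alpha(B),\qquad M(\alpha)=\int v\otimes v\dd N_\alpha,\qquad d(\alpha)=\dist(\alpha,\partial I).
\]
We write $P\varphi(k)$ for the average of $\varphi$ with respect to $N_{e(k)}$. It is even, and it vanishes if $\varphi$ is odd. We abbreviate $L^2_N=L^2(B,N(e)\dd k)$. Since $\int_BN(e)^{-1}\dd k=|I|$, this space embeds into $L^1(B)$.

\begin{lem}\label{lem:band}\
\begin{enumerate}
\item[(i)] We have $N\le Cd^{1/2}$ and $M\ge c\,d^{3/2}\Id$ on $I$. In particular $N$ is bounded below on compact subsets of $I$.
\item[(ii)] For $\varphi\in L^1(B)$ we have $\|\varphi-P\varphi\|_{L^2_N}\le C\|\Gamma\varphi\|_{L^2(\omega_1)}$.
\item[(iii)] For $\zeta\in C_c^\infty(I)$ there is $\phi^\zeta\in C^\infty(B;\R^3)$ with $\|\phi^\zeta\|_{L^2}^2\le C\int_I\zeta^2d^{-3/2}\dd\alpha$ such that, for all $h\in L^\infty(I)$,
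\[
\int_Bh(e)\,v\otimes\phi^\zeta\dd k=\Big(\int_I\zeta h\dd\alpha\Big)\Id,\qquad\int_Bh(e)\nabla\phi^\zeta\dd k=\Big(\int_I\partial_\alpha\zeta\,h\dd\alpha\Big)\Id .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the Morse lemma, a neighbourhood of a saddle contributes a bounded amount to $N$. A neighbourhood of a local extremum $k_0$ contributes at most $C|\alpha-e(k_0)|^{1/2}$. This gives the upper bound.

Choose smooth cut-offs $0\le\chi_n\uparrow\one_{\{v\ne0\}}$ that vanish near the critical points. The matrices $M_n(\alpha)=\int\chi_n\,v\otimes v\dd N_\alpha$ are smooth in $\alpha$ and increase to $M$. By (A1) and a covering argument, on each compact subset of $I$ some $M_n$ is uniformly positive definite. Near an endpoint of $I$, rescale a neighbourhood of a global extremum by $d^{1/2}$. Its contribution to $d^{-3/2}M$ converges to the corresponding matrix for the quadratic Taylor polynomial, which is positive definite. Finally, $N\ge c\tr M$.

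(ii) Use $\Phi_1\ge c$ and $\iint|\varphi'-\varphi|^2\dd N_\alpha\dd N_\alpha=2N(\alpha)\int|\varphi-P\varphi|^2\dd N_\alpha$.

(iii) Take $\phi^\zeta=\zeta(e)\chi_nM_n(e)^{-1}v$ with $n$ large. The first identity holds by construction. The second follows from it by integration by parts for smooth $h$, and by approximation in general. Moreover $\|\phi^\zeta\|_{L^2}^2\le\int\zeta^2\tr M_n^{-1}\dd\alpha$, which decreases to $\int\zeta^2\tr M^{-1}\dd\alpha$.
\end{proof}

\subsection{The dissipation functional}

Let $O=(0,T)\times\Omega$, where $\Omega$ is an open subset of $\R^3$ or the torus $\T^3$. The entropy is
\[
\cE(f)=\int_\Omega\int_Bs(f)\dd k\dd x,\qquad s(y)=y\log y+(1-y)\log(1-y).
\]
Given a bounded field $E$ and a measurable $f:O\times B\to[0,1]$, we define the distribution
\begin{equation}\label{eq:R}
R=\eps\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_kf-\eps Q_3(f).
\end{equation}
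A \emph{collision flux} for $f$ is a function $q\in L^1(O\times Y;\dd t\dd x\dd\omega^\eps)$ such that $\langle R,\varphi\rangle=\int_O\int q\,\Gamma\varphi\dd\omega^\eps$ for all test functions $\varphi$. If one exists, then $R\in L^1$ by (A3), and the identity extends to bounded $\varphi$. The dissipation functional is $\fD_\eps=\fV_\eps+\fS_\eps$, where
\[
\fV_\eps(f)=\inf_q\frac1{\eps^2}\int_O\int\widetilde\sC(\sqrt{ab},\eps q)\dd\omega^\eps,\qquad\fS_\eps(f)=\frac2{\eps^2}\int_O\int(\sqrt a-\sqrt b)^2\dd\omega^\eps .
\]
We write $\fD_\eps(f;O')$ for the same functional on a smaller cylinder $O'$.

It is useful to write $f=\sin^2\sigma$ with $\sigma\in[0,\pi/2]$. On $Y_1$ we then have $\sqrt a-\sqrt b=\sin(\sigma-\sigma')$. Both $f$ and $s(f)$ are Lipschitz functions of $\sigma$, so Lemma \ref{lem:band}(ii) gives
\begin{equation}\label{eq:angle}
\|\varphi-P\varphi\|_{L^2_N}^2\le C\int(\sqrt a-\sqrt b)^2\dd\omega_1\qquad\text{for }\varphi\in\{\sigma,\ f,\ s(f)\}.
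\end{equation}

\subsection{Weak solutions}

A \emph{weak solution} of \eqref{eq:BE} is a measurable $f:O\times B\to[0,1]$ that satisfies the equation in distributions. For such $f$, the function $q=(a-b)/\eps$ is a collision flux on every bounded cylinder $O'\subset O$. Hence \eqref{eq:Fenchel} gives
\begin{equation}\label{eq:production}
\fD_\eps(f;O')\le\int_{O'}\mathcal P_\eps,\qquad\mathcal P_\eps:=\frac1{\eps^2}\int(a-b)\log(a/b)\dd\omega^\eps .
\end{equation}
The entropy supplied by $Q_3$ is $\Pi(f)=\int a\log(b/a)\dd\omega_3$. The integrand is read as $0$ if $a=0$, and as $-\infty$ if $a>0=b$. It is upper semicontinuous in $(a,b)$ and at most $1$.

On $\T^3$ we also consider the self-consistent field
\[
E[\rho]=E_{\rm ext}+\nabla\Delta^{-1}\rho,\qquad\rho=\int_Bf\dd k .
\]
Here $\Delta^{-1}$ acts on the mean-free part, and $E_{\rm ext}\in L^\infty\cap H^1(\T^3)$ contains the field of the doping. Since $0\le\rho\le|B|$, these fields are uniformly bounded in $L^\infty\cap H^1(\T^3)$.

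\begin{prop}\label{prop:solutions}\
\begin{enumerate}
\item[(i)] Let $f$ be a weak solution with a bounded field $E\in L^1_{t,\rm loc}W^{1,1}_{\rm loc}$. Then $\fD_\eps(f;O')\le C(O')$ for every cylinder $O'\Subset O$, uniformly in $\eps$, $f$ and $E$.
\item[(ii)] Let $\Omega=\T^3$. For every measurable $f_0$ with values in $[0,1]$ there is a weak solution $f\in C([0,T];L^1)$ with $E=E[\rho]$ and $f(0)=f_0$. Every such solution satisfies, for $t_1<t_2$,
\begin{equation}\label{eq:EDI}
\cE(f(t_2))+\fD_\eps(f;(t_1,t_2)\times\T^3)\le\cE(f(t_1))+\int_{t_1}^{t_2}\!\int_{\T^3}\Pi(f).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Apply (T1) with $s_\delta(y)=(y+\delta)\log(y+\delta)+(1-y+\delta)\log(1-y+\delta)$ and integrate in $k$. The functions $(1-y)s_\delta'(y)$ and $-ys_\delta'(y)$ are bounded above on $[0,1]$, uniformly in $\delta\le1$. Hence so are $(a-b)\Gamma s_\delta'(f)$ and $a\,\Gamma s_\delta'(f)$. As $\delta\to0$ they converge pointwise to $-(a-b)\log(a/b)$ and $a\log(b/a)$. Fatou's lemma gives
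\[
\partial_t\int_Bs(f)\dd k+\dv\Sigma+\mathcal P_\eps\le\Pi(f)\le C,\qquad\Sigma=\frac1\eps\int_Bv\,s(f)\dd k,
\]
in distributions, with $\mathcal P_\eps\in L^1_{\rm loc}$. On the torus this and \eqref{eq:production} yield \eqref{eq:EDI}.

Since $v$ is odd, \eqref{eq:angle} gives $|\Sigma|\le C\mathcal P_\eps^{1/2}$. Testing with $\eta^2$, where $\eta\in C_c^\infty(O)$, we obtain
\[
\int_O\eta^2\mathcal P_\eps\le C(\eta)+C(\eta)\Big(\int_O\eta^2\mathcal P_\eps\Big)^{1/2}.
\]
This proves (i).

Existence follows from a standard fixed-point argument, compare \cite{Dol}. Fix $\bar\rho\in C([0,T];H^{-1})$ with $0\le\bar\rho\le|B|$. Consider \eqref{eq:BE} with the field $E[\bar\rho]$ and with the collision operators evaluated at the truncation of $f$ to $[0,1]$. The right-hand side is bounded and Lipschitz in $L^1$, so (T1) and Picard iteration give a unique solution. The right-hand side is nonnegative where $f\le0$ and nonpositive where $f\ge1$. Renormalizing with $\dist(f,[0,1])^2$ therefore shows $0\le f\le1$.

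By (T1) and Gronwall's lemma, $f(t)\in L^1$ depends continuously on $\bar\rho$. Its density $\rho$ takes values in $[0,|B|]$ and is $C/\eps$-Lipschitz in time with values in $H^{-1}$. Thus $\bar\rho\mapsto\rho$ is continuous and has precompact range, and Schauder's theorem applies.
\end{proof}

\section{Convergence result}

\subsection{The slow manifold and the effective dissipation}

The slow manifold consists of the Fermi--Dirac distributions and their limits:
\[
\cM=\{F_\lambda:\lambda\in\R^2\}\cup\{\one_{\{e<\mu\}},\ \one_{\{e>\mu\}}:\mu\in\bar I\}\subset L^1(B).
\]
An element $F\in\cM$ is determined by its moments $u=\int_B\psi F\dd k$. Indeed, let $F,G\in\cM$ have the same moments. If $F$ is a step function with threshold $\mu$, then $(F-G)(\mu-e)$ has one sign and integral zero. If $F=F_\lambda$ and $G=F_{\bar\lambda}$, the same is true of $(F-G)(\lambda-\bar\lambda)\cdot\psi$. In both cases $F=G$.

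We write $F=F[u]$ and let $K\subset\R^2$ be the set of these moments. By Helly's theorem, or by Proposition \ref{prop:rigid} below, $\cM$ is compact. Hence $K$ is compact and $u\mapsto F[u]$ is continuous. The map $\lambda\mapsto\int\psi F_\lambda\dd k$ has the symmetric positive definite Jacobian $\int\psi\otimes\psi\,F_\lambda(1-F_\lambda)\dd k$. It is therefore a diffeomorphism of $\R^2$ onto an open set $K^\circ\subset K$, whose inverse we denote by $\lambda(u)$. We put
\[
\hat s(u)=\int_Bs(F[u])\dd k,\qquad r(u)=\int_Be\,Q_3(F[u])\dd k .
\]
These functions are continuous on $K$ and smooth on $K^\circ$. Since $s'(F_\lambda)=\lambda\cdot\psi$, on $K^\circ$ we have $\mathrm D\hat s=\lambda$ and $\Pi(F[u])=\lambda_1r(u)$.

The transport coefficients are defined by a variational problem in the space
\[
H=\{g\in L^1(B):g\text{ odd},\ \Gamma g\in L^2(\omega)\},\qquad\|g\|_H=\|\Gamma g\|_{L^2(\omega)}.
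\]

\begin{lem}\label{lem:H}
The space $H$ is a Hilbert space, it embeds into $L^2_N$, and the bounded odd functions are dense in it.
\end{lem}

\begin{proof}
The embedding is Lemma \ref{lem:band}(ii), and completeness follows from it and (A3). If $\kappa=0$, the truncations $g_n$ of $g$ to $[-n,n]$ satisfy $|\Gamma g_n|\le|\Gamma g|$ on $Y_1$, so $g_n\to g$ in $H$.

If $\kappa>0$, then by (A3) it suffices to show that $H\subset L^2(B)$. By Lemma \ref{lem:band}(i) we only have to consider a neighbourhood of each of the finitely many global extrema $k_0$. Fix $\bar k_*$ with $v(\bar k_*)\ne0$, and let
\[
G(k,k_*,l)=e(k+l)+e(k_*-l)-e(k)-e(k_*).
\]
At $(k_0,\bar k_*,0)$ we have $G=0$ and $\nabla_lG\ne0$. So there is a small $\bar l\ne0$ such that $G=0$ and $\nabla_lG\ne0$ at $(k_0,\bar k_*,\bar l)$, and such that $k_0+\bar l$ and $\bar k_*-\bar l$ are not critical points of $e$. Near this point we may use $k$, $k_*$, $G$ and two components of $l$ as coordinates. Hence the restriction of $\omega_2$ to a small neighbourhood has a first marginal that is at least $c\dd k$ near $k_0$. On this neighbourhood, $k_*,k',k_*'$ stay in a region where $N(e)\ge c$. The claim follows from $|g|\le|\Gamma g|+|g_*|+|g'|+|g_*'|$ and (A3).
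\end{proof}

For $\lambda\in\R^2$ let $m_\lambda=a(F_\lambda)=b(F_\lambda)$. The forms
\[
A_\lambda(g,h)=\int m_\lambda\,\Gamma g\,\Gamma h\dd\omega
\]
are bounded and coercive on $H$, and they depend smoothly on $\lambda$. For $Z=(Z_0,Z_1)\in\R^3\times\R^3$ put $w_Z=v\cdot(Z_0+eZ_1)$. Let $g_Z\in H$ be the solution of
\begin{equation}\label{eq:cell}
A_\lambda(g_Z,h)=\int_BF_\lambda(1-F_\lambda)\,w_Z\,h\dd k\qquad\text{for all }h\in H.
\end{equation}
This is the linearized collision equation of the Hilbert expansion. The \emph{Onsager matrix} is defined by
\[
Z\cdot\LL(\lambda)\bar Z=A_\lambda(g_Z,g_{\bar Z}).
\]
It is symmetric and smooth in $\lambda$. It is positive definite, because $w_Z=0$ implies $Z=0$ by (A1). Applying Lemma \ref{lem:band}(ii) to $\sqrt{F_\lambda(1-F_\lambda)}\,g_Z$ and the Cauchy--Schwarz inequality to \eqref{eq:cell}, we find
\begin{equation}\label{eq:Lbound}
0<\LL(\lambda)\le C\Big(\int_B\frac{F_\lambda(1-F_\lambda)}{N(e)}\dd k\Big)\Id\le C\,\Id .
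\end{equation}
In particular $\LL(\lambda)\to0$ as $|\lambda|\to\infty$.

\begin{defn}\label{def:weak}
A pair $(u,J)$ is \emph{admissible} if $u:O\to K$, if $\nabla u$ and $J$ are in $L^2_{\rm loc}(O)$, if \eqref{eq:balance} holds in distributions, and if $J=0$ a.e.\ outside $O^\circ=\{u\in K^\circ\}$. On $O^\circ$ we define $X$ by \eqref{eq:Onsager}, with $\lambda=\lambda(u)$ and $\nabla\lambda=\mathrm D\lambda(u)\nabla u$. Elsewhere we set $X=0$. The effective dissipation functional is
\[
\fD_0(u,J)=\int_{O^\circ}\Big\{\frac12J\cdot\LL(\lambda)^{-1}J+\frac12X\cdot\LL(\lambda)X\Big\}.
\]
An admissible pair is a \emph{weak solution} of the energy-transport model if $J=-\LL(\lambda)X$ a.e.\ in $O^\circ$.
\end{defn}

\subsection{Main theorems}

Below, $\eps$ runs through a sequence tending to zero. With $f^\eps$ we associate
\[
u^\eps=\int_B\psi f^\eps\dd k,\qquad J_i^\eps=\frac1\eps\int_B\psi_i\,v\,f^\eps\dd k\quad(i=0,1).
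\]
The first theorem concerns arbitrary curves of bounded dissipation.

\begin{thm}[Compactness and liminf-estimate]\label{thm:liminf}
Let $\Omega$ be bounded or the torus. Let the fields $E^\eps$ be bounded in $L^\infty(O)$, and let $f^\eps:O\times B\to[0,1]$ satisfy $\sup_\eps\fD_\eps(f^\eps)<\infty$.
\begin{enumerate}
\item[(i)] There are $u:O\to K$ and $J$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
f^\eps\to F[u]\ \text{ in }L^p(O\times B)\text{ for all }p<\infty,\qquad J^\eps\rightharpoonup J\ \text{ in }L^2(O).
\end{equation}
\item[(ii)] If \eqref{eq:conv} holds and $E^\eps\to E$ in $L^2(O)$, then $(u,J)$ is admissible, $\nabla u\in L^2(O)$, and
\[
\liminf_{\eps\to0}\fD_\eps(f^\eps)\ge\fD_0(u,J).
\]
\end{enumerate}
\end{thm}

The next theorem imposes no initial condition, boundary condition or a priori estimate on the solutions.

\begin{thm}[The energy-transport limit]\label{thm:main}
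Let $f^\eps$ be any weak solutions of \eqref{eq:BE} on $O$. Suppose that their fields $E^\eps\in L^1_{t,\rm loc}W^{1,1}_{\rm loc}$ are bounded in $L^\infty(O)$ and converge to $E$ in $L^2_{\rm loc}(O)$. Then, along a subsequence, \eqref{eq:conv} holds locally in $O$, and $(u,J)$ is a weak solution of \eqref{eq:balance}--\eqref{eq:Onsager}.
\end{thm}

\begin{thm}[Self-consistent field]\label{thm:torus}
Let $\Omega=\T^3$. Let $0\le f_0^\eps\le1$ be any initial data whose moments converge weakly in $L^2$ to $u_0$. Let $f^\eps$ be solutions as in Proposition \ref{prop:solutions}(ii).
\begin{enumerate}
\item[(i)] Along a subsequence \eqref{eq:conv} holds, and $(u,J)$ is a weak solution with $E=E[\rho]$. It satisfies $u\in C([0,T];L^2)\cap L^2(0,T;H^1)$, $u(0)=u_0$, and for all $t\in[0,T]$
\begin{equation}\label{eq:EDI0}
\int_{\T^3}\hat s(u(t))\le\int_{\T^3}\hat s(u_0)+\int_0^t\!\int_{\T^3}\big\{J\cdot X+\Pi(F[u])\big\}.
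\end{equation}
\item[(ii)] Suppose that the same initial value problem has a weak solution $(\tilde u,\tilde J)$ with $\tilde u$ in $K^\circ$ and $\lambda(\tilde u)$ Lipschitz on $[0,T]\times\T^3$. Then every weak solution with the properties in (i) coincides with it, and the whole sequence converges.
\end{enumerate}
\end{thm}

Choosing $f_0^\eps=F[u_0]$, we obtain a weak solution of the energy-transport--Poisson system for every measurable $u_0:\T^3\to K$ and every $T$. In (ii) the data $f_0^\eps$ need not be close to equilibrium.

\section{Proof of convergence}

We first study the functions of $k$ that almost balance the fast collisions. Then we prove compactness and the liminf-estimate, and finally we turn to solutions.

\subsection{Rigidity of the slow manifold}

Collisions with a small momentum transfer already connect all energies.

\begin{lem}\label{lem:energies}
For every compact interval $I_1\subset I$ there are $c,z_0>0$ such that, for all Borel functions $\Psi\ge0$,
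\[
\int\Psi(e,e_*,e',e_*')\dd\omega_2\ge c\int_0^{z_0}\!\int_{I_1}\!\int_{I_1}\Psi(\alpha,\beta+z,\alpha+z,\beta)\dd\alpha\dd\beta\dd z .
\]
\end{lem}

\begin{proof}
Let $\alpha_0,\beta_0\in I_1$. By (A1) there are $k,k_*$ with energies $\alpha_0,\beta_0$ and with linearly independent velocities $v,v_*$. At $(k,k_*,0)$, the differential of $(k,k_*,l)\mapsto(e,e_*,e',e_*')$ is
\[
(\dot k,\dot k_*,\dot l)\mapsto\big(v\cdot\dot k,\ v_*\cdot\dot k_*,\ v\cdot(\dot k+\dot l),\ v_*\cdot(\dot k_*-\dot l)\big),
\]
which is onto. So the four energies are part of a local coordinate system. In these coordinates Lebesgue measure has a smooth positive density, and the constraint is linear. Since $\Phi_2\ge c$, the inequality holds with $(\alpha,\beta,z)$ restricted to a neighbourhood of $(\alpha_0,\beta_0,0)$. Finitely many such neighbourhoods cover $I_1\times I_1\times\{0\}$.
\end{proof}

\begin{prop}\label{prop:rigid}
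Let $f_n:B\to[0,1]$ satisfy $\int|a(f_n)-b(f_n)|\dd(\omega_1+\omega_2)\to0$. Then a subsequence converges in $L^1(B)$ to an element of $\cM$.
\end{prop}

Since $a=b$ a.e.\ for every element of $\cM$, this includes the compactness of $\cM$.

\begin{proof}
On $Y_1$ we have $|a-b|=|\Gamma f_n|\ge|\Gamma f_n|^2$. So $f_n-Pf_n\to0$ in $L^1$ by Lemma \ref{lem:band}(ii). The rates are Lipschitz in each argument. By (A3) we may therefore replace $f_n$ by $Pf_n=h_n(e)$, where $h_n:I\to[0,1]$.

\emph{Step 1: Compactness.} Fix $I_1$ and $z_0<\dist(I_1,\partial I)$ as in Lemma \ref{lem:energies}. For $h:I\to[0,1]$ and $0<z<z_0$ define
\begin{gather*}
U_z(\alpha)=h(\alpha+z)(1-h(\alpha)),\qquad V_z(\alpha)=h(\alpha)(1-h(\alpha+z)),\\
D_z(\alpha)=U_z(\alpha)-V_z(\alpha)=h(\alpha+z)-h(\alpha).
\end{gather*}
At the energies $(\alpha,\beta+z,\alpha+z,\beta)$ the rates are $a=V_z(\alpha)U_z(\beta)$ and $b=U_z(\alpha)V_z(\beta)$. Put
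\[
\Delta_h(z)=\int_{I_1}\!\int_{I_1}|U_z(\alpha)V_z(\beta)-V_z(\alpha)U_z(\beta)|\dd\alpha\dd\beta .
\]
Lemma \ref{lem:energies} gives $\Delta_{h_n}\to0$ in $L^1(0,z_0)$.

If $D_z(\alpha)>0>D_z(\beta)$, then
\[
b-a=\big(V_z(\alpha)+D_z(\alpha)\big)\big(U_z(\beta)+|D_z(\beta)|\big)-V_z(\alpha)U_z(\beta)\ge D_z(\alpha)|D_z(\beta)|.
\]
Hence the positive and negative parts of $D_z$ satisfy
\begin{equation}\label{eq:monotone}
\Big(\int_{I_1}D_z^+\Big)\Big(\int_{I_1}D_z^-\Big)\le\Delta_h(z).
\end{equation}
Moreover $|\int_{I_1}D_z|\le z$, because $0\le h\le1$. Therefore
\[
\int_{I_1}|D_z|=\Big|\int_{I_1}D_z\Big|+2\min\Big\{\int_{I_1}D_z^+,\int_{I_1}D_z^-\Big\}\le z+2\Delta_h(z)^{1/2}.
\]
For $\tau<z_0$ the averages $h_n^\tau=\tau^{-1}\int_0^\tau h_n(\cdot+z)\dd z$ are $\tau^{-1}$-Lipschitz. The last estimate gives $\limsup_n\|h_n-h_n^\tau\|_{L^1(I_1)}\le\tau$. So $(h_n)$ is precompact in $L^1(I_1)$. By a diagonal argument, a subsequence converges a.e.\ in $I$ to some $h$. Then $h_n(e)\to h(e)$ in $L^1(B)$.

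\emph{Step 2: The limit.} For each $I_1$ we have $\Delta_h(z)=0$ for a.e.\ $z\in(0,z_0)$, and by continuity for all such $z$. By \eqref{eq:monotone}, each $D_z$ has one sign on $I_1$. Choose $z_j\to0$ along which this sign is the same. Since $D_{z_j}/z_j$ converges to the distributional derivative of $h$, the function $h$ is monotone on $I_1$. Hence it is monotone on $I$. If it takes only the values $0$ and $1$ a.e., then $h(e)\in\cM$.

Otherwise $0<h<1$ on an open interval $I_0\Subset I$. Take $I_1\supset I_0$ and the right-continuous representative of $h$. Then $U_z(\alpha)V_z(\beta)=V_z(\alpha)U_z(\beta)$ for all interior points $\alpha,\beta$ of $I_1$. For small $z$ choose $\beta$ with $\beta,\beta+z\in I_0$. This gives
\[
U_z(\alpha)=c_zV_z(\alpha)\quad\text{for all interior points $\alpha$ of $I_1$},\qquad0<c_z<\infty .
\]
It follows that $h(\alpha)\in(0,1)$ if and only if $h(\alpha+z)\in(0,1)$. So $0<h<1$ in the interior of $I_1$. There the relation reads $s'(h(\alpha+z))-s'(h(\alpha))=\log c_z$. Thus the distributional derivative of $s'(h)$ is constant. As $I_1$ is arbitrary, $s'(h)$ is affine on $I$, that is, $h(e)=F_\lambda$ for some $\lambda$.
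\end{proof}

\subsection{Compactness}

We now work under the assumptions of Theorem \ref{thm:liminf} and pass to subsequences without relabeling. Let $R^\eps$ be given by \eqref{eq:R}. With $\check\varphi(k)=\varphi(-k)$ we put
\[
\gamma^\eps=\frac{f^\eps-\check f^\eps}{2\eps},\qquad p^\eps=\frac{a(f^\eps)-b(f^\eps)}\eps .
\]
The bound on $\fS_\eps$ and \eqref{eq:angle} give
\begin{equation}\label{eq:bounds}
\|f^\eps-Pf^\eps\|_{L^2(O;L^2_N)}+\|\sigma^\eps-P\sigma^\eps\|_{L^2(O;L^2_N)}\le C\eps,\qquad\int_O\int|p^\eps|^2\dd\omega^\eps\le C.
\end{equation}
We may therefore assume that $\gamma^\eps\rightharpoonup\gamma$ in $L^2(O;L^2_N)$. Since $\psi_iv$ is odd,
\begin{equation}\label{eq:J}
J_i^\eps=\int_B\psi_iv\,\gamma^\eps\dd k\ \rightharpoonup\ J_i=\int_B\psi_iv\,\gamma\dd k\qquad\text{in }L^2(O).
\end{equation}

By the definition of $\widetilde\sC$, every bounded $\varphi$ on $O\times B$ satisfies
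\begin{equation}\label{eq:dual}
\int_O\int_BR^\eps\varphi\le\fV_\eps(f^\eps)+\frac1{\eps^2}\int_O\int\sqrt{ab}\;\sC^*(\eps\Gamma\varphi)\dd\omega^\eps .
\end{equation}
For $|\varphi|\le1/\eps$ the right-hand side is at most $C+C\|\varphi\|_{L^2}^2$. The choice $\varphi=n\one_S\operatorname{sign}R^\eps$ gives $\int_S|R^\eps|\le C/n+Cn|S|$ for every measurable $S$ and $\eps\le1/n$. So $(R^\eps)$ is uniformly integrable, and we may assume $R^\eps\rightharpoonup R$ in $L^1$. The same bound then shows $R\in L^2(O\times B)$.

Since $\Gamma\psi=0$, we have $\int_BR^\eps\psi\dd k=0$. This means
\begin{equation}\label{eq:balanceeps}
\partial_t\rho^\eps+\dv J_0^\eps=0,\qquad\partial_tW^\eps+\dv J_1^\eps=E^\eps\cdot J_0^\eps+\int_Be\,Q_3(f^\eps)\dd k .
\end{equation}

\begin{lem}[Strong convergence of the slow variables]
A subsequence of $u^\eps$ converges in $L^2(O)$.
\end{lem}

\begin{proof}
Write $Pf^\eps=h^\eps(t,x,e)$. We may assume that $h^\eps$ converges weakly-$*$ in $L^\infty(O\times I)$. Fix $i\in\{0,1\}$ and $\zeta\in C_c^\infty(I)$, and put
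\[
y^\eps=\int_B\psi_if^\eps\dd k=\int_I\alpha^iN(\alpha)h^\eps\dd\alpha,\qquad y_\zeta^\eps=\int_I\zeta h^\eps\dd\alpha .
\]
Denote their weak-$*$ limits by $y$ and $y_\zeta$. Testing \eqref{eq:R} with the components of $\phi=\phi^\zeta$ from Lemma \ref{lem:band}(iii) gives
\begin{align*}
\partial_{x_j}y_\zeta^\eps={}&-\dv\int_Bv\phi_j(f^\eps-Pf^\eps)\dd k-\eps\,\partial_t\int_B\phi_jf^\eps\dd k\\
&+E^\eps\cdot\int_Bf^\eps\nabla\phi_j\dd k+\int_B\big(R^\eps+\eps Q_3(f^\eps)\big)\phi_j\dd k .
\end{align*}
The first line on the right tends to zero in $H^{-1}(O)$ by \eqref{eq:bounds}, and the second is bounded in $L^1(O)$. By (T2), the space-time curl of $(y_\zeta^\eps,0,0,0)$ is precompact in $H^{-1}_{\rm loc}$. By \eqref{eq:balanceeps}, the space-time divergence of $(y^\eps,J_i^\eps)$ is bounded in $L^2$. Hence $y^\eps y_\zeta^\eps\to yy_\zeta$ in distributions.

We have $|y^\eps-y_\zeta^\eps|\le\|\alpha^iN-\zeta\|_{L^1(I)}$, which can be made arbitrarily small. So $(y^\eps)^2\to y^2$ in distributions. As $y^\eps$ is bounded, this implies strong convergence.
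\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liminf}(i)]
By \eqref{eq:bounds} and \eqref{eq:kappa},
\[
\int_O\int|a(f^\eps)-b(f^\eps)|\dd(\omega_1+\omega_2)\le C\eps\kappa_\eps^{-1/2}\to0 .
\]
Along a subsequence, for a.e.\ $(t,x)$, the inner integral tends to zero and $u^\eps(t,x)$ converges to some $u(t,x)$. At such a point, Proposition \ref{prop:rigid} shows that $f^\eps(t,x,\cdot)$ is precompact in $L^1(B)$, with all limit points in $\cM$. They all have the moments $u(t,x)$. Hence $u(t,x)\in K$ and $f^\eps(t,x,\cdot)\to F[u(t,x)]$. Dominated convergence and \eqref{eq:J} give \eqref{eq:conv}.
\end{proof}

\subsection{Liminf-estimate}

Assume now \eqref{eq:conv} and $E^\eps\to E$ in $L^2(O)$. We first pass to a subsequence that realizes the liminf, and then to one with the convergences above and with $f^\eps\to F:=F[u]$ a.e. The balance laws \eqref{eq:balance} follow from \eqref{eq:balanceeps}. From \eqref{eq:R} we get
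\begin{equation}\label{eq:limitR}
v\cdot\nabla_xF+E\cdot\nabla_kF=R\in L^2(O\times B).
\end{equation}

\begin{lem}[Spatial regularity and the force]\label{lem:force}
We have $\nabla u\in L^2(O)$, and $R=F(1-F)w_X$ a.e.\ on $O^\circ\times B$.
\end{lem}

\begin{proof}
Write $F=h(t,x,e)$. For $\zeta\in C_c^\infty(I)$, testing \eqref{eq:limitR} with $\phi^\zeta$ gives
\[
\nabla_x\int_I\zeta h\dd\alpha=E\int_I\partial_\alpha\zeta\,h\dd\alpha+\int_BR\,\phi^\zeta\dd k .
\]
Since $h$ is monotone in $\alpha$ with values in $[0,1]$, the first integral on the right is at most $\|\zeta\|_\infty$ in modulus. If $|\zeta|\le2d^{1/2}$, then $\|\phi^\zeta\|_{L^2}^2\le C\int_Id^{-1/2}\le C$. So for these $\zeta$ the gradient is bounded in $L^2(O)$ by a fixed constant.

Every measurable $\zeta$ with $|\zeta|\le d^{1/2}$ is an $L^1$-limit of such functions. As $N\le Cd^{1/2}$, it follows that
\[
\nabla_x\int_B\varphi F\dd k\in L^2(O)\qquad\text{for every }\varphi\in L^\infty(B).
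\]
In particular $\nabla u\in L^2(O)$.

For $\varphi\in C^\infty(B)$, the function $G(u)=\int_Bv\varphi F[u]\dd k$ is smooth on $K^\circ$. Given a compact $K_1\subset K^\circ$, choose $G_1\in C_c^\infty(\R^2;\R^3)$ equal to $G$ near $K_1$. The Sobolev functions $G(u)$ and $G_1(u)$ agree on $\{u\in K_1\}$, so their gradients agree a.e.\ on this set. Hence the chain rule applies to $G(u)$ a.e.\ in $O^\circ$. There \eqref{eq:limitR} gives
\[
\int_BR\varphi\dd k=\dv G(u)+\int_B\varphi\,E\cdot\nabla_kF\dd k=\int_BF(1-F)w_X\,\varphi\dd k .
\]
Let $\varphi$ run through a countable dense set.
\end{proof}

\begin{lem}[The odd part]\label{lem:odd}
We have $\gamma=0$, and hence $J=0$, a.e.\ outside $O^\circ$. For a.e.\ $(t,x)\in O^\circ$ the function $g=\gamma/(F(1-F))$ belongs to $H$, and
\begin{equation}\label{eq:JZ}
J\cdot Z=A_\lambda(g,g_Z)\qquad\text{for all }Z.
\end{equation}
If $\varphi$ is bounded, odd in $k$, and zero outside $O^\circ\times B$, then
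\begin{equation}\label{eq:linear}
\lim_{\eps\to0}\int_O\int p^\eps\,\Gamma\varphi\dd\omega^\eps=-\int_{O^\circ}A_\lambda(g,\varphi).
\end{equation}
\end{lem}

\begin{proof}
We use the following observation. If $c^\eps$ is uniformly bounded and tends to zero a.e., and if $y^\eps$ is bounded in $L^2(O;L^2_N)$, then $c^\eps y^\eps\to0$ in $L^1$. This follows from the Cauchy--Schwarz inequality and dominated convergence, because $1/N(e)\in L^1(B)$. By (A3) the same holds on $O\times Y$, with $y^\eps$ evaluated at any one of the wave vectors of the collision.

We have
\[
\gamma^\eps=\sin(\sigma^\eps+\check\sigma^\eps)\,\frac{\sin(\sigma^\eps-\check\sigma^\eps)}{2\eps}.
\]
The second factor is bounded in $L^2(O;L^2_N)$ by \eqref{eq:bounds}. The first tends to $2\sqrt{F(1-F)}$, which vanishes outside $O^\circ$. So $\gamma=0$ there.

Next, regard $a-b$ as a polynomial $\pi$ in the values of $f$ at the two or four wave vectors $k_j$ of the collision. The part of $p^\eps$ that is odd under the reflection of all $k_j$ is
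\[
p^\eps_{\rm odd}=\frac{\pi(f^\eps)-\pi(\check f^\eps)}{2\eps}=\sum_jc_j^\eps\,\gamma^\eps(k_j),\qquad c_j^\eps=\int_0^1\partial_j\pi\big(\check f^\eps+\tau(f^\eps-\check f^\eps)\big)\dd\tau .
\]
The coefficients $c_j^\eps$ are bounded. Since $F$ is even, they converge a.e.\ to $\partial_j\pi(F)$. By the observation,
\[
p^\eps_{\rm odd}\rightharpoonup p:=\sum_j\partial_j\pi(F)\gamma(k_j)\qquad\text{weakly in }L^1\big(O\times Y;\dd t\dd x\dd(\omega_1+\omega_2)\big).
\]
For arguments in $(0,1)$ we have $\pi(f)=b\,(\exp(-\Gamma s'(f))-1)$. We differentiate this at $F_\lambda$, using $\Gamma s'(F_\lambda)=0$ and $s''(y)=1/(y(1-y))$. The result is $p=-m_\lambda\Gamma g$ on $O^\circ$.

For small $\eps$ we have $\omega\le2\omega^\eps$, so \eqref{eq:bounds} gives $p\in L^2(O;L^2(\omega))$. For each $\lambda$ the weight $m_\lambda$ is bounded below. Hence $g\in H$ a.e.\ in $O^\circ$. Now \eqref{eq:JZ} follows from \eqref{eq:J} and \eqref{eq:cell}. Finally, $\Gamma\varphi$ is odd and $\omega^\eps$ is invariant under reflection. We may thus replace $p^\eps$ by $p^\eps_{\rm odd}$ in \eqref{eq:linear} and pass to the limit.
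\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liminf}(ii)]
The two lemmas show that $(u,J)$ is admissible. Let $\varphi$ be as in Lemma \ref{lem:odd}. Since $\eps^{-2}\sC^*(\eps\xi)\to\xi^2/2$ locally uniformly, \eqref{eq:dual} and Lemma \ref{lem:force} give
\[
\liminf\fV_\eps(f^\eps)\ge\int_{O^\circ}\Big\{A_\lambda(g_X,\varphi)-\frac12A_\lambda(\varphi,\varphi)\Big\}.
\]
Young's inequality gives $2\eps^{-2}(\sqrt a-\sqrt b)^2\ge-p^\eps\Gamma\varphi-\frac18(\sqrt a+\sqrt b)^2|\Gamma\varphi|^2$. With \eqref{eq:linear} we obtain
\[
\liminf\fS_\eps(f^\eps)\ge\int_{O^\circ}\Big\{A_\lambda(g,\varphi)-\frac12A_\lambda(\varphi,\varphi)\Big\}.
\]
By Lemma \ref{lem:H} there is a sequence of bounded odd functions $h_1=0,h_2,\dots$ that is dense in $H$. In each of the two inequalities take $\varphi=\sum_{j\le n}\one_{S_j}(t,x)h_j(k)$, where the partition $(S_j)$ of $O^\circ$ selects the best index at each point. Letting $n\to\infty$, monotone convergence yields
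\[
\liminf\fV_\eps(f^\eps)\ge\frac12\int_{O^\circ}X\cdot\LL X,\qquad\liminf\fS_\eps(f^\eps)\ge\frac12\int_{O^\circ}A_\lambda(g,g).
\]
By \eqref{eq:JZ}, $\frac12A_\lambda(g,g)\ge J\cdot Z-\frac12Z\cdot\LL Z$ for all $Z$. The choice $Z=\LL^{-1}J$ completes the proof.
\end{proof}

As in the linear case \cite{BBB}, the two parts exchange their roles. The kinetic velocity part produces the macroscopic slope, and the kinetic slope part produces the cost of the flux $J$.

\subsection{Convergence of solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:solutions}(i), Theorem \ref{thm:liminf} applies on every cylinder $O'\Subset O$. A diagonal argument gives local convergence to an admissible pair.

For solutions, $p^\eps$ is itself a collision flux, that is, $\int_BR^\eps\varphi\dd k=\int p^\eps\,\Gamma\varphi\dd\omega^\eps$. We pass to the limit on $O'$ by Lemmas \ref{lem:force} and \ref{lem:odd}, with $\varphi=\one_S(t,x)h_j(k)$ and arbitrary measurable $S\subset O'\cap O^\circ$. This gives $A_\lambda(g_X+g,h_j)=0$ for all $j$, a.e.\ in $O'\cap O^\circ$. Hence $g=-g_X$, and \eqref{eq:JZ} becomes $J=-\LL(\lambda)X$.
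\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}(i)]
The entropy is bounded and $\Pi\le C$, so \eqref{eq:EDI} bounds $\fD_\eps(f^\eps)$ on all of $O$. The fields $E[\rho^\eps]$ are uniformly bounded. Theorem \ref{thm:liminf}(i) gives \eqref{eq:conv}, and therefore $E[\rho^\eps]\to E[\rho]$ in $L^2(O)$. By Theorems \ref{thm:liminf}(ii) and \ref{thm:main}, $(u,J)$ is a weak solution and $u\in L^2(0,T;H^1)$.

By \eqref{eq:balanceeps}, $u^\eps$ is bounded in $H^1(0,T;H^{-1})$. So $u$ belongs to this space and $u(0)=u_0$. Together with $u\in L^2(0,T;H^1)$, this implies $u\in C([0,T];L^2)$.

Along a subsequence, $f^\eps(t)\to F[u(t)]$ in $L^1$ for a.e.\ $t$. For two such times $t_1<t_2$ we pass to the limit in \eqref{eq:EDI}. We use Theorem \ref{thm:liminf}(ii) on $(t_1,t_2)\times\T^3$, and Fatou's lemma for $\Pi$. For a weak solution the integrand of $\fD_0$ equals $-J\cdot X$. This gives \eqref{eq:EDI0} between $t_1$ and $t_2$. Since $t\mapsto\int\hat s(u(t))$ is continuous, we may let $t_1\downarrow0$ and $t_2\uparrow t$.
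\end{proof}

\subsection{Weak-strong uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:torus}(ii)]
Quantities belonging to $\tilde u$ carry a tilde. The functions $\tilde X$, $\tilde J$ and $\partial_t\tilde u$ are bounded. Consider the relative entropy
\[
\mathcal H(t)=\int_{\T^3}\big\{\hat s(u)-\hat s(\tilde u)-\tilde\lambda\cdot(u-\tilde u)\big\}=\int_{\T^3}\!\int_B\big\{s(F)-s(\tilde F)-s'(\tilde F)(F-\tilde F)\big\}.
\]
Since $s''\ge4$, we have $\|u-\tilde u\|_{L^2}^2+\|E-\tilde E\|_{L^2}^2\le C\mathcal H$.

We combine \eqref{eq:EDI0}, the balance laws for $u$ tested with $\tilde\lambda$, and the identity $\partial_t(\tilde\lambda\cdot\tilde u-\hat s(\tilde u))=\partial_t\tilde\lambda\cdot\tilde u$. This gives
\[
\mathcal H(t)\le\int_0^t\!\int_{\T^3}\Big\{J\cdot(X-\tilde X)-\tilde\lambda_1(E-\tilde E)\cdot J_0+\Pi(F)-\tilde\lambda_1r(u)-\partial_t\tilde\lambda\cdot(u-\tilde u)\Big\}.
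\]

Let $K_1\subset K^\circ$ be a compact neighbourhood of the range of $\tilde u$. Choose $\Theta\in C_c^\infty(K^\circ;\R^2)$ equal to $\lambda(\cdot)$ near $K_1$, and extend it by zero. Put
\[
\hat\lambda=\Theta(u)\in L^2(0,T;H^1),\qquad\hat X=(\nabla\hat\lambda_0+\hat\lambda_1E,\ \nabla\hat\lambda_1).
\]
Since $\mathrm D\lambda$ is symmetric, Taylor's formula for $\Theta$ gives
\[
\partial_t\tilde\lambda\cdot(u-\tilde u)=\partial_t\tilde u\cdot(\hat\lambda-\tilde\lambda)+O(|u-\tilde u|^2).
\]
Testing the balance laws for $\tilde u$ with $\hat\lambda-\tilde\lambda$, we find
\[
\int_{\T^3}\partial_t\tilde u\cdot(\hat\lambda-\tilde\lambda)=\int_{\T^3}\Big\{\tilde J\cdot(\hat X-\tilde X)-\hat\lambda_1(E-\tilde E)\cdot\tilde J_0+(\hat\lambda_1-\tilde\lambda_1)r(\tilde u)\Big\}.
\]
Hence $\mathcal H(t)\le\int_0^t\int_{\T^3}\{T_1+T_2+T_3+C|u-\tilde u|^2\}$, where
\begin{align*}
T_1&=J\cdot(X-\tilde X)-\tilde J\cdot(\hat X-\tilde X),\\
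T_2&=(E-\tilde E)\cdot(\hat\lambda_1\tilde J_0-\tilde\lambda_1J_0),\\
T_3&=\Pi(F)-\tilde\lambda_1r(u)-(\hat\lambda_1-\tilde\lambda_1)r(\tilde u).
\end{align*}

On $\{u\in K_1\}$ we have $\hat\lambda=\lambda$ and $\hat X=X$. On $K_1$ the matrix $\LL$ is uniformly positive definite, and $\LL$, $\lambda$ and $r$ are Lipschitz functions of $u$. Therefore
\begin{align*}
T_1&=(J-\tilde J)\cdot(X-\tilde X)\le-c|X-\tilde X|^2+C|u-\tilde u|\,|X-\tilde X|,\\
T_2&\le C|E-\tilde E|\big(|X-\tilde X|+|u-\tilde u|\big),\\
T_3&=(\lambda_1-\tilde\lambda_1)(r(u)-r(\tilde u))\le C|u-\tilde u|^2 .
\end{align*}
Their sum is at most $C(|u-\tilde u|^2+|E-\tilde E|^2)$.

On $\{u\notin K_1\}$ we have $|u-\tilde u|\ge c$. Put $\Lambda=-J\cdot X\ge0$. Then $|J|\le C\Lambda^{1/2}$ by \eqref{eq:Lbound}. Also $|\hat X|\le C(1+\Lambda^{1/2})$, because $E$ is bounded and $\LL$ is uniformly positive definite on the support of $\Theta$. Since $\Pi\le C$, we get
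\[
T_1+T_2+T_3\le-\Lambda+C\Lambda^{1/2}+C\le C\le C|u-\tilde u|^2 .
\]

Altogether $\mathcal H(t)\le C\int_0^t\mathcal H$, so $u=\tilde u$ and $J=\tilde J$. All subsequences in (i) thus have the same limit.
\end{proof}

\section{Remarks on the coefficients and on other collision models}

For $\kappa=0$ and constant $\Phi_1$, the solution of \eqref{eq:cell} is $g_Z=w_Z/(\Phi_1N(e))$. The $3\times3$ blocks of the Onsager matrix are then
\[
\LL_{ij}(\lambda)=\int_Be^{i+j}\,\frac{v\otimes v}{\Phi_1N(e)}\,F_\lambda(1-F_\lambda)\dd k,\qquad i,j\in\{0,1\},
\]
where $e^{i+j}$ is a power of the band energy. Each energy shell has its own diffusion matrix, and the electron-electron collisions average these with equilibrium weights. This is the counterpart of the mixed diffusion coefficient in \cite{Ste}. For $\kappa>0$ these collisions also resist the transport and enter $\LL$ through \eqref{eq:cell}. In both cases $\LL$ does not depend on the field.

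Two features of the model are essential for the proofs. The Brillouin zone is compact, so no energy escapes to large wave vectors. The elastic collisions act at the leading order, which controls the fluxes near vacuum and near zero temperature. Parabolic bands on $\R^3$ and crystals with electron-electron collisions alone are therefore not covered. Theorem \ref{thm:main} does not identify the boundary conditions of the limit. Outside the situation of Theorem \ref{thm:torus}(ii) we do not know whether weak solutions are unique, and convergence is obtained along subsequences.

\end{document}
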